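\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{remark}\newtheorem{rem}{Remark}[section]
\def\n{\nabla}
\def\f#1#2{\frac{#1}{#2}}
\def\la{\lambda}
\def\ep{\varepsilon}
\def\de{\delta}
\def\De{\Delta}
\def\lan{\langle}
\def\ran{\rangle}
\def\R{\mathbb R}
\def\Sp{\mathbb S}
\def\cS{\mathcal S}
\def\cC{\mathcal C}
\def\cL{\mathcal L}
\def\op{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[A second gap theorem via fundamental matrices]{A second gap theorem on compact minimal submanifolds in the Euclidean spheres via eigenvalues of fundamental matrices}
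\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\la_1\geq\la_2\geq\cdots$ be the eigenvalues of the fundamental matrix of a compact minimal submanifold $M^n\subset\Sp^{n+m}$, and let $Q=\la_1+\cdots+\la_n+\la_2$. Liu and Yang proved that $Q\leq n$ holds only for totally geodesic spheres, generalized Clifford tori and Veronese manifolds. For $n\geq3$ and finite fundamental group, we obtain the same conclusion from $Q\leq n+\ep(n)$, in every codimension. This proves their conjecture on minimal spheres. If $\la_1$ stays below a fixed fraction of $n$, the gap is independent of the dimension and no topological assumption is needed. A family of minimal spheres shows that this order is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The study of curvature gaps for a compact minimal submanifold $M^n$ of the unit sphere $\Sp^{n+m}$ goes back to J. Simons \cite{S}. He showed that $|B|^2\leq n/(2-\f1m)$ is possible only if the second fundamental form $B$ vanishes or equality holds everywhere. The equality cases were found by Chern--do Carmo--Kobayashi \cite{CDK} and Lawson \cite{L}. For $m\geq2$ the constant was raised to $\f{2n}3$ by Li--Li \cite{LL} and Chen--Xu \cite{CX}, and recently to its sharp value $n$, for $n\geq3$, by Ge--Jia--Li \cite{GJL}.

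The Veronese manifolds of dimension $n\geq 3$ lie beyond all these bounds. They are detected by the eigenvalues $\la_1\geq\la_2\geq\cdots$ of the \emph{fundamental matrix} $(\lan A^\alpha,A^\beta\ran)$, where the $A^\alpha$ are the shape operators and $\la_\alpha:=0$ for $\alpha>m$. Put
\[
Q:=\sum_{\alpha=1}^n\la_\alpha+\la_2 .
\]
Improving Z. Q. Lu's theorem on $|B|^2+\la_2\leq n$ \cite{Lu}, Liu and Yang proved in \cite{LY1} that $Q\leq n$ implies $Q\equiv0$ or $Q\equiv n$. They completed the classification in \cite{LY2}.

\begin{thm}[Liu--Yang]\label{LY}
A compact minimal submanifold $M^n\subset \Sp^{n+m}$, $n\geq 2$, with $Q\leq n$ is totally geodesic, a generalized Clifford torus or a Veronese manifold.
\end{thm}

Submanifolds are connected, immersed and without boundary. Classifications are up to coverings, isometries and totally geodesic inclusions. On a Clifford torus $\la_1=n$ and $\la_2=0$, while a Veronese manifold has $\f{(n-1)(n+2)}2$ nonzero eigenvalues, all equal to $\f n{n+1}$. The following conjecture was raised in \cite{LY1}.

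\begin{con}[Liu--Yang]\label{conj}
There is $\ep>0$, depending only on $n$, such that every minimal submanifold of $\Sp^{n+m}$ that is homeomorphic to $\Sp^n$ and satisfies $n\leq Q\leq n+\ep$ is a Veronese manifold.
\end{con}

Our first theorem carries Theorem \ref{LY} past the value $n$. It needs no lower bound for $Q$.

\begin{thm}\label{A}
For each $n\geq3$ there is $\ep(n)>0$ with the following property. If $M^n\subset\Sp^{n+m}$ is a compact minimal submanifold of any codimension, with finite fundamental group and
\[
Q\leq n+\ep(n),
\]
then $M$ is totally geodesic, a generalized Clifford torus or a Veronese manifold. In particular, Conjecture \ref{conj} is true.
\end{thm}

\begin{rem}
The assumption on $\pi_1$ cannot be dropped: there are minimal embeddings of $\Sp^1\times\Sp^{n-1}$ whose constant values of $Q$ are dense in $(n,2n)$ \cite[Theorem 1.1]{DLYZ}. The case $n=2$ of the conjecture was already known. A minimal $2$-sphere has $\la_1=\la_2$ and Gauss curvature $1-Q/3$, so $2\leq Q<\f52$ implies $Q\equiv2$ by \cite{KS}; see also \cite{DGLY}.
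\end{rem}

Away from the Clifford value $\la_1=n$, the gap does not depend on the dimension.

\begin{thm}\label{B}
For each $\theta\in(0,1)$ there is $\ep_\theta>0$, independent of $n$ and $m$, with the following property. Let $M^n\subset\Sp^{n+m}$, $n\geq3$, be a compact minimal submanifold such that
\[
Q\leq n+\ep_\theta\ \text{ where }\la_1\leq\theta n,\qquad Q\leq n\ \text{ elsewhere}.
\]
Then $M$ is totally geodesic, a generalized Clifford torus or a Veronese manifold.
\end{thm}

Since $Q\leq(n+1)\la_1$, we obtain a gap for the largest eigenvalue alone.

\begin{cor}\label{cor}
There is an absolute constant $\ep>0$ such that every compact minimal $M^n\subset\Sp^{n+m}$ with $n\geq3$ and $\la_1\leq\f{n+\ep}{n+1}$ is totally geodesic or a Veronese manifold.
\end{cor}

The standard minimal immersion of $\Sp^n$ by cubic harmonics has $Q\sim\f43n$, so one might expect a gap proportional to $n$. This is false.

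\begin{thm}\label{C}
For all large $n$ there is a minimal immersion of the $n$-sphere into a unit sphere such that, as $n\to\infty$,
\[
\min Q=n+2+o(1),\qquad \max Q=n+7+o(1),\qquad \la_1=1+O(1/n).
\]
\end{thm}

Thus the constants in Conjecture \ref{conj} and Theorem \ref{A} are at most $7+o(1)$, and the gaps in Theorem \ref{B} and Corollary \ref{cor} have the optimal order in $n$.

Theorem \ref{A} is proved by compactness, with limits taken in a Hilbert sphere so that the codimension plays no role. Our treatment of noncompact limits follows Ding--Li--Yang--Zhang \cite{DLYZ}. Compactness cannot give Theorem \ref{B}, because the Veronese manifold becomes nearly degenerate as $n\to\infty$: its Jacobi fields belong to the eigenvalue $2n+4$ of an operator that also has the eigenvalues $2n$ and $2n+12$. Instead we study $Z=B^*B-\f n{n+1}I$. The pinching bounds $Z$ from above. After a short heat flow and a transposition of two indices, this one-sided bound becomes a two-sided bound in operator norm. Testing the equation of $Z$ against the resulting tensor gives a lower bound for the gradient of its Weyl part, which contradicts a Bochner formula unless $Z=0$.

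Second gap theorems begin with the work of Peng--Terng \cite{PT} on hypersurfaces. For constant $|B|^2+\la_2$, a second gap exists exactly when $m\leq n$ \cite{DLYZ}, a range that excludes the Veronese manifolds with $n\geq3$. Two points remain open here. Our constants are not explicit, and we do not know whether $\ep(n)$ in Theorem \ref{A} can be chosen independent of $n$. By Theorem \ref{B}, this could fail only through submanifolds with $\max\la_1=(1-o(1))n$.

\section{Inequalities on fundamental matrices}

\subsection{Operators on traceless symmetric matrices}

From now on $n\geq3$. Let $\cS$ be the space of traceless symmetric $(n\times n)$-matrices, $N=\f{(n-1)(n+2)}2$ its dimension and $I$ its identity operator. Operators on $\cS$ are regarded as $4$-tensors. We write $|\cdot|$, $\|\cdot\|_\op$ and $\|\cdot\|_{\tr}$ for the Hilbert--Schmidt, operator and trace norms. Define $c(Y)$, and for self-adjoint $Y$ the operators $\sigma Y$ and $\cC_Y$ on $\cS$, by linear extension of
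\[
c(A\otimes A')=AA',\qquad \lan\sigma(A\otimes A)X,X'\ran=\tr(AXAX'),\qquad \cC_{A\otimes A}=(\ad A)^2 .
\]
For a symmetric matrix $P$, let $D_PX$ be the traceless part of $\f12(PX+XP)$. Then
\begin{equation}\label{basic}
\cC_Y=2D_{c(Y)}-2\sigma Y,\quad \lan Y,D_P\ran=\lan c(Y),P\ran,\quad |\sigma Y|\leq|Y|,\quad |c(Y)|\leq\|Y\|_{\tr}.
\end{equation}
The map $Y\mapsto\cC_Y$ is self-adjoint, and $c(I)=\f NnI_n$. As $|\tr(AXAX)|\leq\tr(A^2X^2)$,
\begin{equation}\label{pos}
Y\geq0\quad\Longrightarrow\quad c(Y)\geq0,\quad \cC_Y\geq0,\quad \|\sigma Y\|_\op\leq\|c(Y)\|_\op .
\end{equation}
For diagonal $A\in\cS$ we have $\lan(\ad A)^2,D_P\ran=\f12\sum_{i<j}(a_i-a_j)^2(P_{ii}+P_{jj})$. Hence
\begin{equation}\label{cC}
c(\cC_Y)=\f n2\,c(Y)+\f12(\tr Y)I_n .
\end{equation}

Under $O(n)$, a self-adjoint $Y$ splits orthogonally as $Y_0+Y_2+Y_4+Y_W$. Here $Y_0$ is a multiple of $I$, and $Y_2=D_P$ for a traceless $P$. The parts $Y_4$ and $Y_W$ are totally traceless; $Y_4$ is totally symmetric and $Y_W$ has zero symmetrization. Thus $\sigma Y_4=Y_4$ and $\sigma Y_W=-\f12Y_W$. With \eqref{basic} and \eqref{cC} this gives
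\begin{equation}\label{spec}
\cC_Y=nY_0+\f n2Y_2-2Y_4+Y_W .
\end{equation}
In particular $\sigma I=\f{n-2}{2n}I$. Also $|c(Y)|^2$ and $n|Y_0+Y_2|^2$ agree up to absolute constant factors.

\subsection{Estimates in terms of $Q$}

Let $T\geq0$ be an operator on $\cS$ with eigenvalues $\la_1\geq\la_2\geq\cdots$, and let $X_1$ be a unit eigenvector for $\la_1$. Put
\[
S=\tr T,\qquad \rho=c(T),\qquad \cC_1=\lan\cC_TX_1,X_1\ran,\qquad F=\lan T,T+\cC_T\ran-nS,
\]
and let $\rho_1\geq\rho_2\geq\cdots$ be the eigenvalues of $\rho$. We also cut $T$ at the level $\tau=\la_n$:
\[
T=T'+T^+,\qquad T^+=(T-\tau I)_+,\qquad S'=\tr T',\qquad e=\tr T^+ .
\]
Then $n\tau\leq S'\leq N\tau$ and $Q=(n+1)\tau+e+(\la_2-\tau)$.

\begin{lem}\label{alg}
The following inequalities hold.
\begin{itemize}
\item[(a)] $\cC_1\leq Q-\la_1$ and $T+\f12\cC_T\leq\f12(Q+\la_1)I$.
\item[(b)] $\rho_1\leq\f{n-1}n\la_1+\f12(\la_2+\cdots+\la_n)$ and $\rho_1+\rho_2\leq Q$.
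\item[(c)] $F\leq(Q-n)S+(\la_1-\la_2)\la_2$.
\item[(d)] $F\leq S'\big[(1+\f n2)\tau+\f{n}{2N}S'-n\big]+e\big[2(n+1)\tau-n+\f e2+8\la_1\big]$.
\end{itemize}
\end{lem}

\begin{proof}
We use $\lan T,Y\ran\leq\sum\la_\alpha y_\alpha$, where $y_1\geq y_2\geq\cdots$ are the eigenvalues of $Y$, together with summation by parts. By \cite[\S2.3]{LY1}, for a unit $X\in\cS$ the eigenvalues $s_1\geq s_2\geq\cdots$ of $(\ad X)^2$ satisfy $s_1+\cdots+s_k\leq\min\{k+1,n\}$. Hence $\sum_{\alpha\geq2}s_{\alpha-1}\la_\alpha\leq Q-\la_1$.

(a) The first inequality, which is that of \cite{LY1}, follows at once. For the second, pair $T$ with $X\otimes X+\f12(\ad X)^2$, whose eigenvalues are $1\geq\f{s_1}2\geq\f{s_2}2\geq\cdots$.

(b) If $\Pi$ is the projection onto a line, the nonzero eigenvalues of $D_\Pi$ are $\f{n-1}n$, once, and $\f12$, with multiplicity $n-1$. If $\Pi$ has rank two, then $0\leq D_\Pi\leq I$ and $\tr D_\Pi=\f{2N}n\leq n+1$. Now use $\lan\rho,\Pi\ran=\lan T,D_\Pi\ran$.

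(c) Let $g=\la_1-\la_2$ and $\hat T=T-gX_1\otimes X_1$. The two largest eigenvalues of $\hat T$ coincide, and the $k$ largest eigenvalues of $X\otimes X+(\ad X)^2$ have sum at most $\min\{k+1,n+1\}$. Therefore $\hat T+\cC_{\hat T}\leq(Q-g)I$, and
\[
\lan T,T+\cC_T\ran\leq(Q-g)(S-g)+2g(Q-g)+g^2=QS+g(Q-S).
\]
Finally $Q-S\leq\la_2$.

(d) By \eqref{spec}, \eqref{pos} and $0\leq T'\leq\tau I$,
\[
\lan T',T'+\cC_{T'}\ran\leq\Big(1+\f n2\Big)\tau S'+\f n{2N}S'^2,\qquad \lan T^+,T'+\cC_{T'}\ran\leq(n+1)\tau e .
\]
Let $r=c(T^+)$ have eigenvalues $r_1\geq r_2\geq\cdots$, so that $r_1\leq e$. For $\Pi$ of rank two, at most three eigenvalues of $D_\Pi$ exceed $\f12$. Hence $r_1+r_2\leq3\la_1+\f e2$. Likewise $D_r\leq r_1I$, and at most one eigenvalue of $D_r$ exceeds $\f12(r_1+r_2)$. Thus
\[
|r|^2=\lan T^+,D_r\ran\leq\la_1e+\f e2(r_1+r_2)\leq\f{e^2}4+\f52\la_1e .
\]
By \eqref{basic}, $\lan T^+,T^++\cC_{T^+}\ran\leq2|r|^2+3|T^+|^2\leq\f{e^2}2+8\la_1e$. Adding these estimates gives (d).
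\end{proof}

\section{Simons-type formulas for minimal submanifolds in $\Sp^{n+m}$}

\subsection{The basic identities}

Let $M$ be minimal. Regard $B$ as a bundle map from $\cS$ to the normal bundle, and put
\[
T=B^*B=\sum_\alpha A^\alpha\otimes A^\alpha,\qquad \Gamma=\sum_k(\n_kB)^*\n_kB,\qquad \cL=T+\cC_T-nI .
\]
The nonzero eigenvalues of $T$ are those of the fundamental matrix, and $S=|B|^2$. Simons' identity reads $\De B=-B\cL$, where $\De=\tr\n^2$. It gives
\begin{equation}\label{Simons}
\f12\De T=\Gamma-\f12(T\cL+\cL T),\qquad \f12\De S=|\n B|^2-F .
\end{equation}
The Gauss equation gives $\Ric=(n-1)I_n-\rho$, so Lemma \ref{alg}(b) yields
\begin{equation}\label{Ric}
2\Ric\geq(n-Q)+\la_2+(n-2)\Big(1-\f{\la_1}n\Big).
\end{equation}
We sum over repeated indices. The tensor $\n B=(B_{ijk})$ is symmetric and traceless, so $U:=\dv T$ has components $U_{jkl}=\lan B_{ij},B_{ikl}\ran$, and $\n_l\rho_{jk}=U_{jkl}+U_{kjl}$. Consequently
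\begin{equation}\label{grad}
|\n T|\leq2\sqrt{\la_1}\,|\n B|,\qquad |U|\leq\sqrt{\rho_1}\,|\n B|,\qquad |\n\rho|\leq2|U| .
\end{equation}

Let $Y=(Y_i)$ be a tensor with a distinguished index, and $\dv Y=\n_iY_i$. The vector field $\xi_i=\lan Y_i,\dv Y\ran-\lan Y_j,\n_jY_i\ran$ satisfies
\begin{equation}\label{Weitz}
\dv\xi=|\dv Y|^2-\lan\n_iY_j,\n_jY_i\ran-\mathcal R(Y),\qquad
\mathcal R(Y)=\Ric_{ij}\lan Y_i,Y_j\ran+\lan R_{ij}Y_i,Y_j\ran ,
\end{equation}
where $R_{ij}=[\n_i,\n_j]$ acts on the remaining indices. If $Y$ is a section of $\cS$, the Gauss equation and Lemma \ref{alg}(a) give
\begin{equation}\label{RY}
\mathcal R(Y)=n|Y|^2-\lan TY,Y\ran-\f12\lan\cC_TY,Y\ran\geq\Big(n-\f{Q+\la_1}2\Big)|Y|^2 .
\end{equation}

\subsection{The Laplacians of $\la_1$ and $|\n B|^2$}

On the open set $\{\la_1>\la_2\}$, let $\nu_1$ be the unit eigenvector of the fundamental matrix for $\la_1$, defined up to sign. Put
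\[
G=|\lan\n B,\nu_1\ran|^2+(\la_1-\la_2)|\n\nu_1|^2
\]
there, and $G=0$ elsewhere. The next lemma is essentially contained in \cite{Lu,LY1,LY2}.

\begin{lem}\label{top}
For any measurable choice of $X_1$, in the sense of distributions,
\[
\f12\De\la_1\geq\la_1(n-\la_1-\cC_1)+G\geq\la_1(n-Q).
\]
\end{lem}

\begin{proof}
The function $\la_1$ is locally semiconvex, so it suffices to check the inequality where $\la_1$ is twice differentiable. At such a point, extend $X_1$ by radial parallel transport. Then $\lan TX_1,X_1\ran$ touches $\la_1$ from below, and \eqref{Simons} gives the inequality without $G$. Where $\la_1$ is simple, the second variation formula for a simple eigenvalue gives, in an eigenbasis $\{\nu_\beta\}$ of the fundamental matrix,
\[
\f12\De\la_1=\la_1(n-\la_1-\cC_1)+|\lan\n B,\nu_1\ran|^2+\sum_{\beta\geq2}(\la_1-\la_\beta)|\lan\n\nu_1,\nu_\beta\ran|^2. \qedhere
\]
\end{proof}

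We also need a rough version of the Peng--Terng formula \cite{PT}; compare \cite{Lei} for higher codimension.

\begin{lem}\label{PT}
There is an absolute constant $C$ such that
\[
\f12\De|\n B|^2\geq|\n^2B|^2+\big(2n+3-3\rho_1-C\la_1-C\|\sigma T\|_\op\big)|\n B|^2-C|U|^2 .
\]
\end{lem}

\begin{proof}
Pair the commutation formula
\[
\De\n_kB=-\n_k(B\cL)+\Ric_{kl}\n_lB+2R_{lk}\n_lB+(\n_lR_{lk})B
\]
with $\n_kB$, and insert the Gauss and Ricci equations. Let $V_{ijklp}=\lan B_{ij},B_{klp}\ran$, so that $|V|^2\leq\la_1|\n B|^2$. Call a term admissible if it is a fixed multiple of $\lan T,\Gamma\ran$, of $\lan\sigma T,\Gamma\ran$, or of the inner product of $U$ or $V$ with a copy of itself with permuted indices.

Up to admissible terms, the first summand contributes $n|\n B|^2-2\lan\rho,c(\Gamma)\ran$, the second $(n-1)|\n B|^2-\lan\rho,c(\Gamma)\ran$, and the third $4|\n B|^2$. The fourth contributes only admissible terms. Indeed, its tangential part is expressed through $\n\rho$ by the Bianchi identity, and its normal part through $\lan A^\alpha,(\n_kB)^\beta\ran-\lan A^\beta,(\n_kB)^\alpha\ran$. Since $\Gamma\geq0$ and $\tr\Gamma=|\n B|^2$, the lemma follows.
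\end{proof}

\section{The second gap in a fixed dimension}

\subsection{Complete limits}

In this subsection we allow isometric immersions $\psi:M^n\to\ell^2$ with $|\psi|=1$ and $\De\psi=-n\psi$. These are the minimal immersions into the Hilbert sphere, and Section 3 applies to them unchanged. If $M$ is compact, the image spans a finite-dimensional space, because the eigenvalue $n$ has finite multiplicity.

\begin{lem}\label{cpt}
Let $\psi_j:(M_j^n,x_j)\to\ell^2$ be complete pointed minimal immersions into the unit sphere with $Q\leq n+1$. After orthogonal transformations of $\ell^2$, a subsequence converges smoothly in the pointed sense to a complete minimal immersion of bounded geometry.
\end{lem}

\begin{proof}
We have $|B|^2\leq N(n+1)$. So the sectional curvature is bounded, and geodesics have bounded curvature in $\ell^2$. The latter bounds the length of geodesic loops from below, and hence also the injectivity radius. There are therefore harmonic charts of uniform size in which the metric is bounded in $C^{1,\alpha}$ \cite[Chapter 11]{Pe}.

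Suppose the metric is bounded in $C^{k,\alpha}$. Schauder estimates for $\lan\psi_j,a\ran$, which are uniform in the unit vector $a$, bound $\psi_j$ in $C^{k+2,\alpha}$. Then the metric $\lan d\psi_j,d\psi_j\ran$ is bounded in $C^{k+1,\alpha}$. Thus all derivatives are bounded, and a subsequence of $(M_j,x_j)$ converges smoothly.

Transplant the $\psi_j$ to the limit and take a dense sequence $z_1,z_2,\dots$ in it. By orthogonal transformations we can arrange that, for each $i$, $\psi_j(z_i)\in\R^i\subset\ell^2$ for all large $j$. A subsequence then converges at every $z_i$, and smoothly by the derivative bounds.
\end{proof}

\begin{pro}\label{complete}
A complete minimal submanifold of the Hilbert sphere with bounded geometry and $Q\leq n$ is a totally geodesic sphere, or covers a generalized Clifford torus or a Veronese manifold. If it is noncompact, it is the cylinder $\R\times\Sp^{n-1}(\sqrt{(n-1)/n})$.
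\end{pro}

\begin{proof}
By \eqref{Ric} and Lemma \ref{alg}(b), $\Ric\geq0$ and the two smallest Ricci eigenvalues have sum at least $n-2$. As in \cite{DLYZ}, we use a theorem of Cucinotta--Mondino \cite{CM}: a complete manifold of bounded geometry with $\Ric\geq0$, on which this sum has a positive lower bound, has at most linear volume growth. Hence $M$ is parabolic. By Lemma \ref{top}, the bounded function $\la_1$ is subharmonic, so it is constant. We may assume $\la_1>0$, and we distinguish two cases as in \cite{LY2}.

If $\la_2\equiv\la_1$, then $M$ is compact by \eqref{Ric} and Myers' theorem, and Theorem \ref{LY} applies.

Otherwise, Lemma \ref{top} gives $\n\nu_1=0$ and $\la_1+\cC_1=n$ on the nonempty set $\{\la_1>\la_2\}$. The Ricci equation then gives $\cC_1=0$. So $\la_1\equiv n$, $\la_2\equiv0$, and $\nu_1$ is parallel everywhere. Thus $M$ is a hypersurface of some $\Sp^{n+1}$ with $|B|^2\equiv n$, and it covers a Clifford torus by \cite{CDK,L}.
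\end{proof}

\subsection{Jacobi fields of the models}

\begin{lem}\label{Jac}
Let $\psi:M^n\to\Sp^{n+m}$ be a totally geodesic sphere, a generalized Clifford torus, or the Veronese immersion of the sphere. Every minimal immersion of $M$ into $\Sp^{n+m}$ that is sufficiently $C^\infty$-close to $\psi$ is congruent to $\psi$ up to reparametrization.
\end{lem}

\begin{proof}
We first check that every solution of the Jacobi equation $\De u+nu+BB^*u=0$ is the normal part of a Killing field. The normal bundle is the sum of the image of $B$ and a trivial bundle with a constant frame. On the latter the equation is $\De u+nu=0$. In all three cases its scalar solutions are the linear functions of $\psi$, which give Killing fields.

On the Clifford torus with factors of dimensions $p$ and $q$, the remaining equation is $\De u+2nu=0$. The eigenvalues of $-\De$ are $\f npk(k+p-1)+\f nql(l+q-1)$, and $2n$ occurs only for $k=l=1$. These eigenfunctions come from Killing fields.

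On the Veronese manifold, $B$ identifies $\cS$ with its image, compatibly with the connections. The curvature is $\f n{2(n+1)}$, so in the metric of curvature one the remaining equation is $-\De u=(2n+4)u$ for a section $u$ of $\cS$. These sections split under $O(n+1)$ into irreducible spaces indexed by $k\geq2$ and $l\in\{0,1,2\}$, on which
\[
-\De=k(k+n-1)+l(l+n-3)-2n
\]
(see \cite{RO}). This is at most $2n$ for $k=2$ and at least $2n+12$ for $k\geq4$. For $k=3$ the values are $n+6$, $2n+4$ and $3n+4$. Since $n\geq3$, the solutions form one irreducible space. The normal parts of Killing fields form a nonzero invariant subspace of it, so they fill it.

Now let minimal immersions $\psi_j$ converge to $\psi$. By the implicit function theorem, after rotations and reparametrizations $\psi_j$ is the normal graph of a section $u_j\to0$ that is $L^2$-orthogonal to all Jacobi fields. Suppose $u_j\neq0$ for infinitely many $j$. By elliptic estimates, $u_j/\|u_j\|_{L^2}$ subconverges to a nonzero Jacobi field orthogonal to itself, which is absurd.
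\end{proof}

\subsection{Proof of Theorem \ref{A}}

Suppose there are counterexamples $M_j$ with $Q\leq n+\f1j$. Passing to universal covers, we may assume that they are simply connected. Choose $x_j,y_j$ realizing the diameter of $M_j$, and take a limit $M_\infty$ based at $x_j$. It is described by Proposition \ref{complete}.

If $M_\infty$ is compact, it is diffeomorphic to $M_j$ for large $j$ and the metrics converge globally. The multiplicity of the eigenvalue $n$ on $M_j$ is then bounded, so we may assume that the convergence takes place in a fixed finite-dimensional sphere. Being simply connected, $M_\infty$ is one of the immersions in Lemma \ref{Jac}. Hence $M_j$ is congruent to $M_\infty$ for large $j$, a contradiction.

If $M_\infty$ is the cylinder, its cross-section gives an embedded two-sided sphere $\Sigma_j\subset M_j$ through $x_j$, of diameter less than $4$. It separates $M_j$, since $M_j$ is simply connected. On the side not containing $y_j$ there is a point $x_j'$ with $d(x_j',\Sigma_j)\geq5$. Then $d(y_j,x_j')\geq d(y_j,x_j)-4+5$, which exceeds the diameter.

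Finally, in Conjecture \ref{conj} the condition $Q\geq n$ excludes totally geodesic spheres, and the topology excludes Clifford tori. \qed

\section{A gap independent of the dimension}

The main part of Theorem \ref{B} is the following statement.

\begin{pro}\label{large}
Fix $\theta\in(0,1)$. Consider a sequence of compact minimal submanifolds $M^n$ of unit spheres with
\[
B\not\equiv0,\qquad \la_1\leq\theta n,\qquad Q\leq n+\ep,\qquad n\to\infty,\qquad 0<\ep\to0 .
\]
Then all but finitely many of them satisfy $T\equiv\f n{n+1}I$.
\end{pro}

In its proof, $o(\cdot)$ refers to this sequence, and $C$ and $O(\cdot)$ involve constants that depend only on $\theta$. Integrals and the norms $\|\cdot\|_p$ are taken with respect to the \emph{normalized} volume. We put
\[
\Lambda=\max\la_1>0,\qquad b=\|\n B\|_2 .
\]
Note that $\tau\leq1$, $\rho_1\leq n$, $S\leq n^2$ and $|T|\leq Cn$.

\subsection{Consequences of positive Ricci curvature}

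Let $\kappa=\f{1-\theta}3$. By \eqref{Ric} and \eqref{RY}, we have $\Ric\geq\kappa n$, and $\mathcal R(Y)\geq\kappa n|Y|^2$ on $\cS$. The Ricci bound implies $\operatorname{diam}M\leq C$ and the following standard inequalities for functions \cite[Chapters 4 and 5]{BGL}:
\begin{gather*}
\Big\|f-\int f\Big\|_2^2\leq\f1{\kappa n}\|\n f\|_2^2,\qquad
\|e^{t\De}f\|_4\leq\|f\|_2\quad\Big(t\geq\f1{\kappa n}\Big),\\
\|\n e^{t\De}f\|_\infty\leq t^{-1/2}e^{-\kappa nt/2}\|f\|_\infty .
\end{gather*}
Applying the first to $|Y|^2$, for any tensor $Y$, gives
\begin{equation}\label{L4}
\|Y\|_4\leq C\|Y\|_2+Cn^{-1/2}\|\n Y\|_4 .
\end{equation}
By Lemma \ref{PT}, \eqref{pos} and \eqref{grad}, $\De|\n B|\geq-Cn|\n B|$ weakly. So $|\n B|\leq e^{Cnt}e^{t\De}|\n B|$, and the second inequality gives
\begin{equation}\label{hyper}
\|\n B\|_4\leq Cb .
\end{equation}
By Lemma \ref{top}, $\la_1\leq e^{2\ep t}e^{t\De}\la_1$. The third inequality, with $t=n^{-1/2}$, gives
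\begin{equation}\label{mean}
\Lambda\leq(1+o(1))\int\la_1 .
\end{equation}
Finally, let $d=n+\ep-\la_1-\cC_1$, so that $d\geq n+\ep-Q\geq0$. Let $\chi=(\la_1-\la_2)/n$. By Lemma \ref{top}, \eqref{Simons} and Lemma \ref{alg}(c),
\begin{equation}\label{int}
\int(\la_1d+G)\leq\ep\Lambda,\qquad b^2=\int F,\qquad F\leq(\ep+\chi)n^2 .
\end{equation}

\subsection{Reduction to the Veronese spectrum}

\begin{lem}\label{step1}
$b=o(n)$ and $\Lambda=o(n)$.
\end{lem}

\begin{proof}
By \eqref{int} we have $b\leq Cn$, so $\|\n\chi\|_2\leq C\sqrt n$ by \eqref{grad}. On $\{\chi>0\}$ let $A=A^{\nu_1}$. Then $\n_kA=\lan\n_kB,\nu_1\ran+A^{\n_k\nu_1}$ and $\dv A=A^{\n_k\nu_1}e_k$. Since $\la_2,\rho_1\leq n$,
\[
\chi\big(|\n A|^2+|\dv A|^2\big)\leq CG .
\]
Use \eqref{Weitz} with $Y=A$; the sign ambiguity of $A$ does not matter. Multiply by $(\chi-s)_+^2$, integrate, and let $s\downarrow0$. As $|A|^2=\la_1\geq n\chi$ and $\int G\leq n$, we get
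\[
\kappa n^2\int\chi^3\leq C\int G+C\sqrt n\int|\n\chi|\sqrt G\leq Cn^{3/2}.
\]
Thus $\int\chi=o(1)$, and $b=o(n)$ by \eqref{int}.

Next let $Y=c(T^2)$. Then $\tr Y=|T|^2\leq Cn^2$, and
\[
|\n Y|+|\dv Y|+|\n\tr Y|\leq C|T|(|\n T|+|U|)\leq Cn^{3/2}|\n B| .
\]
Integrating \eqref{Weitz} for the traceless part of $Y$ gives $\|Y\|_2^2\leq Cn^2b^2+Cn^3=o(n^4)$.

Since $T\leq\tau I+T^+$, we have $\cC_1\leq n\tau+4\|X_1\|_\op^2\,e$. Also $Q\geq\la_1+2\la_2+(n-2)\tau$. Hence $2\la_2\leq d+2+Cn\|X_1\|_\op^2$. Multiply this by $\la_1^2$ and use $Y\geq\la_1^2X_1^2$ to obtain
\[
\int\la_1^3\leq n^3\int\chi+\int\la_1^2\la_2\leq o(n^3)+n\int\la_1d+n^2+Cn\|Y\|_2=o(n^3).
\]
Now \eqref{mean} gives $\Lambda=o(n)$.
\end{proof}

Put $\la_*=\f n{n+1}$ and $\mu=\f{n+\ep}{n+1}$, so that $\tau\leq\mu$. Write
\[
Z:=T-\la_*I=Z^+-Z^-,\qquad Z^+=T^++\f\ep{n+1}I\geq0,\qquad Z^-=\mu I-T'\geq0 .
\]
Let $\de=\tr Z^-=N\mu-S'$ and $z=\|Z\|_2$. Since $e\leq(n+1)(\mu-\tau)$ and $\de\geq N(\mu-\tau)$,
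\begin{equation}\label{e}
e\leq3\de/n .
\end{equation}
The smooth function $f=N\mu-S=\de-e$ therefore lies between $\de/2$ and $\de$. As $|\n S|\leq2n|\n B|$,
\begin{equation}\label{var}
\Big\|f-\int f\Big\|_2\leq C\sqrt n\,b .
\end{equation}

\begin{lem}\label{step2}
$\int\de=o(n)$, $\Lambda\leq2$ and $z^2=o(n)$.
\end{lem}

\begin{proof}
By \eqref{int} and Lemma \ref{step1}, $F\leq o(n^2)$ uniformly, while $\int F\geq0$. Hence $\int|F|=o(n^2)$. By \eqref{mean}, $\la_1\geq\Lambda/2$ outside a set of measure $o(1)$. The first inequality in \eqref{int} then shows that $Q\geq n/2$ outside a set of measure $o(1)$.

Suppose $S'<20n$ at a point, and put $x=(n+1)\tau$. The first bracket in Lemma \ref{alg}(d) is $\f x2-n+O(1)<0$, and $S'\geq x-1$. Also $x+e=Q-o(n)$. So
\[
F\leq x\Big(\f x2-n\Big)+e\Big(2x-n+\f e2\Big)+o(n^2)\leq\f34(x+e)^2-n(x+e)+o(n^2)\leq-\f{nQ}4+o(n^2).
\]
Consequently $\{S'<20n\}$ has measure $o(1)$.

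Suppose $S'\geq20n$. The first bracket in Lemma \ref{alg}(d) is at most $\ep-\f\de{n+1}$, and the second is at most $2n$. By \eqref{e} and $S'+\de\geq n^2/3$,
\[
F\leq\ep S'-\f{S'\de}{n+1}+6\de\leq\ep n^2-\f{S'\de}{2n}\leq\ep n^2-\f n{12}\min\{S',\de\}.
\]
Therefore
\begin{equation}\label{min}
\int_{\{S'\geq20n\}}\min\{S',\de\}=o(n).
\end{equation}
In particular $\de\leq n$ outside a set of measure $o(1)$. With \eqref{var} and $b=o(n)$, this gives $\int\de^2=o(n^3)$. By \eqref{min}, the integral of $\de$ over $\{\de\leq S'\}$ is $o(n)$. On the complement $\de\geq n^2/6$, so the integral there is at most $6n^{-2}\int\de^2=o(n)$.

Thus $\int\de=o(n)$ and $\int e=o(1)$. Since $\la_1\leq1+e$, \eqref{mean} gives $\Lambda\leq2$. Finally $|Z|^2\leq C(\de+e+1)$.
\end{proof}

\subsection{The equation of $Z$}

Let $P=c(Z)$. By \eqref{spec}, $\cL=Z+\cC_Z=2D_P+(Z-2\sigma Z)$. So \eqref{Simons} becomes
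\begin{equation}\label{eqZ}
-\f12\De Z=\la_*(Z+\cC_Z)+J+E,\qquad J=ZD_P+D_PZ,\qquad \|E\|_{\tr}\leq3|Z|^2+|\n B|^2 .
\end{equation}
We have $|J|\leq2|P||Z|$. Moreover $c(J)$ is the sum of $P^2$ and two contractions of $Z$ with $P$, so $|c(J)|\leq C(|P|^2+|Z|^2)$. Contracting \eqref{eqZ} by means of \eqref{cC}, we obtain
\begin{equation}\label{eqP}
-\De P=\mathfrak aP+E',\qquad |E'|\leq C(|P|^2+|Z|^2+|\n B|^2).
\end{equation}
Here $\mathfrak a$ multiplies the traceless part by $\la_*(n+2)$ and the trace part by $2n$. In particular $\mathfrak a\geq n$.

\begin{lem}\label{step3}
$\|\n B\|_4+\|\n Z\|_4+\|Z\|_4+\|P\|_4+n^{-1/2}\|\n P\|_4\leq Cz$, and $\|e\|_2=o(1)$.
\end{lem}

\begin{proof}
Since $\Lambda\leq 2$, we have $|\n Z|\leq3|\n B|$, $\rho_1\leq\f n2+2$ and $\|\sigma T\|_\op\leq1+|Z|$. By the Gauss equation, each term of $\mathcal R(Z)$ is given by a quadratic form of operator norm at most $1+n+\la_1+\rho_1\leq Cn$. Since $\dv Z=U$, \eqref{Weitz} gives $\|U\|_2^2\leq Cb^2+Cnz^2$. Integrating Lemma \ref{PT} and using \eqref{hyper}, we find
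\[
\f n2b^2\leq C(1+z)b^2+Cnz^2 .
\]
As $z=o(\sqrt n)$, this gives $b\leq Cz$. The bounds for $\n B$, $\n Z$, $Z$ and $\n P=\n\rho$ now follow from \eqref{hyper}, \eqref{grad} and \eqref{L4}.

Let $w=\|P\|_2+z$. Then $w\leq C\sqrt n\,z=o(n)$, and $\|P\|_4\leq Cw$ by \eqref{L4}. Pairing \eqref{eqP} with $P$ gives $n\|P\|_2^2\leq Cnz^2+Cw^3$. Hence $w\leq Cz$.

Finally, \eqref{var} gives $\|\de\|_2\leq2\int\de+C\sqrt n\,z=o(n)$, and \eqref{e} gives $\|e\|_2=o(1)$.
\end{proof}

\subsection{Two estimates for the Weyl part}

Let $W=Z_W$.

\begin{lem}\label{lower}
$\|\n W\|_2^2\geq(4-o(1))z^2$.
\end{lem}

\begin{proof}
Let $t=n^{-1/2}$, and write $\bar Y=e^{t\De}Y$ for the heat flow of the connection Laplacian. It commutes with parallel bundle maps and preserves nonnegativity of self-adjoint operators. It does not increase $\|Y\|_p$ or $\|\n Y\|_2$.

Expand \eqref{eqP} in eigensections of $-\De$, and treat the eigenvalues below and above $n/2$ separately. This gives
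\[
\|\bar P\|_2\leq\f2n\|E'\|_2+\exp\Big(-\f{\sqrt n}2\Big)\|P\|_2\leq\f{Cz^2}n+o(1)=o(1).
\]
Put $\eta=e+\ep$. Then $c(Z^+)\leq\eta I_n$, and so $c(\bar Z^+)\leq\bar\eta I_n$. Also $c(\bar Z^-)=c(\bar Z^+)-\bar P$. Applying \eqref{pos} to $\bar Z^+$ and $\bar Z^-$ gives $\|\sigma\bar Z\|_\op\leq2\bar\eta+|\bar P|$. Hence the totally traceless tensor
\[
\Psi:=\bar Z_4-\f12\bar W=\sigma\bar Z-\sigma(\bar Z_0+\bar Z_2)
\]
satisfies $\|\Psi\|_\op\leq2\bar\eta+C|\bar P|$. With Lemma \ref{step3}, we conclude that
\begin{equation}\label{Psi}
\int\|\Psi\|_\op^2=o(1),\qquad \|\Psi\|_4+\|\n\Psi\|_2\leq Cz .
\end{equation}

We pair \eqref{eqZ} with $\Psi$ and integrate. By \eqref{Psi},
\[
\Big|\int\lan E,\Psi\ran\Big|\leq\int\|E\|_{\tr}\|\Psi\|_\op=o(z^2).
\]
Next, $\lan J,\Psi\ran=\lan P,\Theta\ran$ with $\Theta=c(Z\Psi+\Psi Z)$. By \eqref{basic} and H\"older's inequality, $\|\Theta\|_2+\|\n\Theta\|_{4/3}\leq Cz^2$. Substitute $P=\mathfrak a^{-1}(-\De P-E')$ and integrate by parts:
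\[
\Big|\int\lan J,\Psi\ran\Big|\leq\f1n\big(\|\n P\|_4\|\n\Theta\|_{4/3}+\|E'\|_2\|\Theta\|_2\big)\leq C\Big(\f{z^3}{\sqrt n}+\f{z^4}n\Big)=o(z^2).
\]
By \eqref{spec}, the linear term is
\[
-\la_*\int\big(\lan Z_4,\bar Z_4\ran+\lan W,\bar W\ran\big)=-(1-o(1))z^2 .
\]
Here we used $0\leq\int\lan Y,Y-\bar Y\ran\leq t\|\n Y\|_2^2$ and $\|Z_0+Z_2\|_2^2\leq C\|P\|_2^2/n=o(z^2)$. On the other hand, the left side of \eqref{eqZ} contributes
\[
\f12\int\lan\n Z_4,\n\bar Z_4\ran-\f14\int\lan\n W,\n\bar W\ran\geq-\f14\|\n W\|_2^2 .
\]
Comparing the two sides proves the lemma.
\end{proof}

\begin{lem}\label{upper}
$\|\n W\|_2^2\leq(2+o(1))z^2$.
\end{lem}

\begin{proof}
The Weyl part of \eqref{eqZ} gives $\|\De W\|_2\leq C(z+z^2)$, so $\|\De W\|_2^2=o(nz^2)$. By the Gauss equation, the curvature tensor differs from that of constant curvature $K=\f n{2(n+1)}$ by a tensor of norm at most $C|Z|$.

Let $\dv_s$ denote the divergence in the $s$-th index. Define
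\[
\mathcal D=\sum_{s=1}^4\|\dv_sW\|_2^2,\qquad
(\Omega_{ij})_{a_1a_2a_3a_4}=\sum_{s=1}^4\de_{ia_s}W_{a_1\cdots j\cdots a_4},\qquad \Omega^\pm_{ij}=\f12(\Omega_{ij}\pm\Omega_{ji}),
\]
where $j$ occupies the $s$-th place and $\de_{ia}$ is the Kronecker symbol. Expanding the squares gives $|\Omega^\pm|^2=(2n+O(1))|W|^2$.

Let $H^+$ and $H^-$ be the symmetric and skew parts of $\n_i\n_jW$ in $i,j$. The Ricci identity gives $H^-=K\Omega^-+O(|Z||W|)$. Hence
\[
\|H^-\|_2^2=2nK^2\|W\|_2^2+o(nz^2).
\]
Integration by parts gives $\int\lan H^+,\Omega^+\ran=-\f12\mathcal D+O(z^2)$. Since $\|H^++K\Omega^+\|_2^2\geq0$,
\[
\|H^+\|_2^2\geq K\mathcal D-2nK^2\|W\|_2^2-Cz^2 .
\]
The same decomposition of the curvature tensor gives
\[
\int\lan R_{ij}\n_iW,\n_jW\ran=-K\mathcal D+O(z^2+z^3).
\]
Now integrate \eqref{Weitz} with $Y_i=\n_iW$. We have $\lan\n_iY_j,\n_jY_i\ran=|H^+|^2-|H^-|^2$ and $\Ric\geq\f n2-3$. The terms in $\mathcal D$ cancel, and we obtain
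\[
\f n2\|\n W\|_2^2\leq4nK^2\|W\|_2^2+o(nz^2).
\]
As $K<\f12$ and $\|W\|_2\leq z$, the lemma follows.
\end{proof}

Lemmas \ref{lower} and \ref{upper} force $z=0$ for all but finitely many members of the sequence. This proves Proposition \ref{large}.

\subsection{Proof of Theorem \ref{B}}

Suppose first that $\max\la_1>\theta n$. By Lemma \ref{top}, $\la_1$ is subharmonic on $\{\la_1>\theta n\}$. The strong maximum principle makes it constant on $M$. Then $Q\leq n$ everywhere, and Theorem \ref{LY} applies.

Now suppose that $\la_1\leq\theta n$ everywhere. By Proposition \ref{large}, there are $n_0$ and $\ep_0>0$, depending only on $\theta$, such that $n\geq n_0$ and $Q\leq n+\ep_0$ imply $T\equiv0$ or $T\equiv\la_*I$. In both cases $Q\leq n$, and Theorem \ref{LY} applies again.

For $3\leq n<n_0$, the bound $Q\leq n+\f{1-\theta}2$ gives $\Ric>0$ by \eqref{Ric}. So $\pi_1(M)$ is finite and Theorem \ref{A} can be used. It suffices to take for $\ep_\theta$ the minimum of $\ep_0$, $\f{1-\theta}2$ and the numbers $\ep(n)$ with $3\leq n<n_0$. \qed

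\section{Minimal spheres with $Q$ close to $n$}

We prove Theorem \ref{C} by an equivariant construction in the spirit of Hsiang--Lawson \cite{HL}. The examples are perturbations of a projection of the Veronese manifold along one direction.

\subsection{Reduction to an ordinary differential equation}

Let $p=\lfloor\f{n+1}2\rfloor$, $q=n+1-p$, $a_+=\f p{p-1}$ and $a_-=\f q{q-1}$. For $(x_+,x_-)\in\Sp^n\subset\R^p\times\R^q$, put $t=|x_+|^2-|x_-|^2$ and $r=\sqrt{1-t^2}$. Given a positive function $y(t)$, define a map into a unit sphere by
\[
\psi=\f1R\Big(\sqrt{2a_+}\,(x_+x_+^T)^\circ,\ \sqrt{2a_-}\,(x_-x_-^T)^\circ,\ 2y\,x_+x_-^T\Big),\qquad R^2=1+t^2+r^2y^2,
\]
where $\circ$ denotes the traceless part. This map is $O(p)\times O(q)$-equivariant. The lengths of its three components are $\gamma_\pm=\f{1\pm t}{\sqrt2R}$ and $\gamma_0=\f{ry}R$, and they describe a curve $\gamma$ in $\Sp^2$. Set
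\[
\phi_\pm=a_\pm(1\pm t)+y^2(1\mp t),\qquad \Xi=r^2+(r^2y'-ty)^2+(y-tr^2y')^2 .
\]
With $u_\pm=x_\pm/|x_\pm|$, the induced metric is $ds^2+f_+^2|du_+|^2+f_-^2|du_-|^2$, where
\[
ds^2=\f{\Xi\,dt^2}{r^2R^4},\qquad f_\pm^2=2a_\pm\gamma_\pm^2+\gamma_0^2=\f{(1\pm t)\phi_\pm}{R^2}.
\]
For $y$ close to $1$ in $C^1$, this metric is comparable to the round one, so $\psi$ is an immersion.

At a point with $|t|<1$, the normal vectors fixed by the isotropy group $O(p-1)\times O(q-1)$ are the multiples of the unit normal $\nu$ of $\gamma$ in $\Sp^2$. So $\psi$ is minimal there if and only if $\tr A^\nu=0$. Put $\zeta=ry$. In the coordinates $\big(\f{\gamma_++\gamma_-}{\sqrt2},\f{\gamma_+-\gamma_-}{\sqrt2},\gamma_0\big)$ we have
\[
\gamma=\f1R(1,t,\zeta),\qquad \nu=\f r{\sqrt\Xi}(t\zeta'-\zeta,-\zeta',1).
\]
The eigenvalues of $A^\nu$ are the geodesic curvature $k_0$ of $\gamma$ and the numbers $k_\pm=-\partial_\nu\log f_\pm$, of multiplicities $p-1$ and $q-1$. Explicitly,
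\begin{equation}\label{k}
\begin{gathered}
k_0=\f{R^3}{\Xi^{3/2}}\big(r^4y''-2tr^2y'-y\big),\\
(p-1)k_+=\f{R(1-t)(y+pr^2y')}{\sqrt\Xi\,\phi_+},\qquad
(q-1)k_-=\f{R(1+t)(y-qr^2y')}{\sqrt\Xi\,\phi_-}.
\end{gathered}
\end{equation}
The minimality equation is therefore
\begin{equation}\label{ODE}
r^2y''-2ty'+\f\Xi{R^2}\Big(\f{p(1-t)}{\phi_+}-\f{q(1+t)}{\phi_-}\Big)y'
=\f y{r^2}\Big[1-\f\Xi{R^2}\Big(\f{1-t}{\phi_+}+\f{1+t}{\phi_-}\Big)\Big].
\end{equation}

\begin{lem}\label{sol}
For large $n$, equation \eqref{ODE} has a solution $y=1+h/p$ with $h\in C^1[-1,1]$ and $r^2h''$ bounded. Uniformly in $t$, it satisfies $h=-\f12+o(1)$, $h'=o(1)$ and $th'=O(1/p)$.
\end{lem}

\begin{proof}
The square bracket in \eqref{ODE} vanishes identically at $t=\pm1$, so the right side is smooth in $(t,y,y',a_+,a_-)$. The bracket also vanishes for $y=a_\pm=1$ and $y'=0$, where $\Xi=R^2=\phi_\pm=2$. For each of the two values of $q-p$, the equation thus takes the form
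\[
r^2h''-pth'=\mathcal N(t,h,h',1/p),
\]
with $\mathcal N$ smooth for $|t|\leq1$, bounded $(h,h')$ and small $1/p\geq0$. Evaluation at $t=0$ gives $\mathcal N(0,h,0,0)=h+\f12$.

The left side equals $r^{2-p}(r^ph')'$. For continuous $g$, let $\lan g\ran$ be its mean with respect to $r^{p-2}dt$, a measure that concentrates at $t=0$ as $p\to\infty$. Let
\[
\mathcal Gg(t)=r^{-p}\int_{-1}^t\big(g(v)-\lan g\ran\big)(1-v^2)^{\f p2-1}dv .
\]
For $t\geq0$ we may replace $\int_{-1}^t$ by $-\int_t^1$. In either case, the substitution $v^2=t^2+r^2x^2$ shows that $\mathcal Gg$ is continuous on $[-1,1]$ and that
\[
|\mathcal Gg(t)|\leq2\|g\|_\infty\int_0^1\f{x(1-x^2)^{\f p2-1}}{\max\{x,|t|\}}\,dx\leq C\|g\|_\infty\min\Big\{\f1{\sqrt p},\f1{p|t|}\Big\}.
\]

Write $\mathcal N[h]=\mathcal N(t,h,h',1/p)$, and define a map $h\mapsto\tilde h$ by
\[
\tilde h'=\mathcal G\mathcal N[h],\qquad \tilde h(0)=h(0)-\lan\mathcal N[h]\ran .
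\]
Consider the unit ball of the norm $|h(0)|+p^{1/4}\|h'\|_\infty$. On this ball, $\tilde h(0)=-\f12+o(1)$ and $\tilde h'=O(p^{-1/2})$. The map has Lipschitz constant $o(1)$ there, because $\lan\partial_h\mathcal N\ran=1+o(1)$. It therefore has a fixed point. At the fixed point $\lan\mathcal N[h]\ran=0$, so $h$ solves the equation and has the stated properties.
\end{proof}

Since $|\n t|^2=4r^2$ on $\Sp^n$, this solution gives a $C^{1,1}$ immersion $\psi$ that is minimal almost everywhere. By elliptic regularity, it is a smooth minimal immersion.

\subsection{Proof of Theorem \ref{C}}

At a point with $|t|<1$, write the tangent space as $\R\partial_s\oplus E_+\oplus E_-$, with $E_\pm$ tangent to the two sphere factors. Under the isotropy group, $\cS$ is the sum of five inequivalent irreducible spaces and a fixed plane. On that plane, the eigenvalues of $T$ are $0$ and $|A^\nu|^2$. By \eqref{k} and Lemma \ref{sol}, $k_\pm=O(1/n)$ and $k_0=-(p-1)k_+-(q-1)k_-=-1+O(1/n)$. Hence $|A^\nu|^2=1+O(1/n)$.

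On each of the other five spaces $T$ is scalar, and its value is obtained by differentiating $\psi$ twice. We use $a_\pm=1+\f2n$, $y^2=1-\f2n$ and $y'=0$, all valid up to $o(1/n)$. With a dot for $d/ds$, the values are:
\begin{align*}
\mathrm{Sym}^2_0E_\pm:&\quad \f{4a_\pm\gamma_\pm^2}{f_\pm^4}=\f{2a_\pm R^2}{\phi_\pm^2}=1+\f{1\mp4t+t^2+o(1)}n,\\
E_+\odot E_-:&\quad \f{2\gamma_0^2}{f_+^2f_-^2}=\f{2y^2R^2}{\phi_+\phi_-}=1+\f{t^2-3+o(1)}n,\\
\partial_s\odot E_\pm:&\quad \f{4a_\pm(\dot\gamma_\pm\gamma_0-\gamma_\pm\dot\gamma_0)^2}{f_\pm^4}=\f{2a_\pm R^4(y\mp r^2y')^2}{\Xi\,\phi_\pm^2}=1+\f{3t^2\mp4t-1+o(1)}n .
\end{align*}
Up to $o(1/n)$, the largest of these is $1+(1+4|t|+t^2)/n$. It occurs in the first line, with multiplicity greater than $n$. Therefore $\la_1=1+O(1/n)$ and
\[
Q=n+2+4|t|+t^2+o(1).
\]
These estimates are uniform for $|t|<1$, so they hold on all of $\Sp^n$ by continuity. This proves Theorem \ref{C}. \qed

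\end{document}
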